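# A short proof of the polyharmonic Babuška paradox

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ferraresso and Lamberti determined the limit of $(-\Delta)^m+1$, with form domain $H^m\cap H_0^{m-1}$, on domains whose boundary oscillates with period $\varepsilon$ and amplitude $\varepsilon^\alpha$. The boundary conditions persist if $\alpha>3/2$, become Dirichlet conditions if $\alpha<3/2$, and acquire a "strange term" if $\alpha=3/2$. We give a short, self-contained proof based on Taylor's formula, integration by parts and one explicit family of test functions. It also yields a closed formula for the strange term. The same construction proves their general stability criterion.

## 1. Introduction

### The theorem

Let $N,m\ge2$, and write points of $\mathbb R^N$ as $(x,t)\in\mathbb R^{N-1}\times\mathbb R$. Let $W\subset\mathbb R^{N-1}$ be a bounded Lipschitz domain. Let $b$ be smooth, positive, non-constant and periodic with cell $Y=(-\frac12,\frac12)^{N-1}$, and write
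$$b(y)=\sum_{\xi\in2\pi\mathbb Z^{N-1}}b_\xi e^{i\xi\cdot y}.$$
For $\alpha>0$ and $0<\varepsilon\le1$, put
$$g_\varepsilon(x)=\varepsilon^\alpha b(x/\varepsilon),\qquad \Omega=W\times(-1,0),\qquad \Omega_\varepsilon=\{x\in W,\ -1<t<g_\varepsilon(x)\}.$$
For a domain $U$, set
$$X_k(U)=H^m(U)\cap H^k_0(U),\qquad X(U)=X_{m-1}(U),\qquad Q_U(u,v)=\int_U (D^mu:D^mv+uv).$$
For $u\in H^m(\Omega)$, let $\gamma u=\partial_t^{m-1}u(\cdot,0)\in L^2(W)$.

The *resolvent* of a coercive form $q$ on a space of functions on $U$ is the following operator on $L^2(\mathbb R^N)$. Given $f$, solve $q(u,\varphi)=\int_Uf\varphi$ for all $\varphi$ in the space, and extend $u$ by zero. Let $R_\varepsilon$ be the resolvent of $Q_{\Omega_\varepsilon}$ on $X(\Omega_\varepsilon)$.

**Theorem 1.** *As $\varepsilon\to0$, $R_\varepsilon$ converges in operator norm to the resolvent $R$ of*

- *(i) $Q_\Omega$ on $X(\Omega)$, if $\alpha>3/2$;*
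- *(ii) $Q_\Omega$ on $\{u\in X(\Omega):\gamma u=0\}$, if $\alpha<3/2$;*
- *(iii) $Q_\Omega(u,v)+K\int_W\gamma u\,\gamma v$ on $X(\Omega)$, if $\alpha=3/2$.*

*Here*
$$K=\int_{Y\times(-\infty,0)}|D^mV|^2=-\int_Y\Big(\partial_s^{m-1}\Delta V+(m-1)\Delta_y\partial_s^{m-1}V\Big)(y,0)\,b(y)\,dy,\tag{1}$$
*where $V(y,s)$ is the $Y$-periodic solution of finite energy, unique up to adding a multiple of $s^{m-1}$, of*
$$\begin{cases}\Delta^mV=0&\text{for }s<0,\\ \partial_s^jV=0\ \ (0\le j\le m-3),\quad \partial_s^{m-2}V=b,\quad \partial_s^mV=0&\text{for }s=0.\end{cases}\tag{2}$$
*Moreover,*
$$K=\frac{m(m-1)(m+7)}{12}\sum_\xi|\xi|^3|b_\xi|^2>0.\tag{3}$$

Apart from (3), this is Theorem 7 of Ferraresso and Lamberti [FL]. They state it as compact convergence of the resolvents. This follows from norm convergence, as does the convergence of eigenvalues and spectral projections.

As in [FL], boundary conditions are understood weakly. For smooth $u$ and $\varphi\in X(\Omega)$, integrating $Q_\Omega(u,\varphi)$ by parts leaves the single boundary term $\int_{\partial\Omega}\partial_n^mu\,\partial_n^{m-1}\varphi$. Thus on $W\times\{0\}$ the conditions $\partial_t^ju=0$, $j\le m-2$, are completed in the three cases by
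$$\partial_t^mu=0,\qquad \partial_t^{m-1}u=0,\qquad \partial_t^mu+K\partial_t^{m-1}u=0 .$$

### Previous work

Case (ii) is a smooth version of Babuška's paradox in the form studied by Maz'ya and Nazarov [MN]. The trichotomy was proved for $m=2$ by Arrieta and Lamberti [AL], for $m=3$ by Arrieta, Ferraresso and Lamberti [AFL], and for all $m$ in [FL]. These papers build on work of Casado-Díaz, Luna-Laynez and Suárez-Grau on fluids near rough walls [CLS]. Ferraresso [F] later applied the same methods to $H^3\cap H^1_0$.

I know of no proof for general $m$ other than that of [FL]. It derives (i) from a general stability criterion and (ii) from a lemma of [CLS]. For (iii), it pulls test functions back by a diffeomorphism and expands them by Faà di Bruno's formula. It then extracts a two-scale limit by anisotropic unfolding. That limit is identified using a second family of test functions and the lemma of [CLS].

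### What is new

The proof below uses none of this machinery and no result from those papers. It rests on three observations.

1. Taylor's formula on vertical lines transfers the boundary condition to the flat face $t=0$. The resulting limit (7) produces both the Dirichlet condition and the strange term.
2. It suffices to use test functions of the form $\psi(x)t^{m-1}$ near $t=0$. To fit them to $\Omega_\varepsilon$, one only has to shift $t$ in the monomial.
3. There is an explicit shift, independent of $m$, whose first-order effect on the monomial is exactly the solution of (2). So there is no two-scale limit to construct or identify.

Section 6 proves the other main result of [FL], the stability criterion on $X_k$, by the second observation. It also shows that the exponent in that criterion is sharp for every $k$. I have not found this last fact or formula (3) in the literature.

The overall strategy is the classical method of oscillating test functions [MT, CM]. The vertical shift is suggested by the diffeomorphisms of [AL, FL]. A product of $s^{m-2}$ with an extension of $b$ appears in [FL] as a comparison function.

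### Conventions

We use these textbook facts about a bounded Lipschitz domain $U$ (see [N]).

- If $u$ and $D^mu$ are in $L^2(U)$, then $u\in H^m(U)$, and $Q_U^{1/2}$ is an equivalent norm.
- The embedding $H^1(U)\to L^2(U)$ and the trace map $H^1(U)\to L^2(\partial U)$ are compact.
- A function in $H^k(U)$ lies in $H_0^k(U)$ if and only if its derivatives of order less than $k$ have zero trace.

Traces on $t=0$ commute with $x$-derivatives, so on that face it suffices to check the derivatives $\partial_t^j$.

Constants $C$ do not depend on $\varepsilon$. We fix $\chi\in C^\infty(\mathbb R)$ with $\chi=0$ on $(-\infty,-\frac34]$ and $\chi=1$ on $[-\frac12,\infty)$.

## 2. Traces, and the case $\alpha<3/2$

Let $\varepsilon\to0$ along a sequence, let $f_\varepsilon\rightharpoonup f$ in $L^2(\mathbb R^N)$, and put $v_\varepsilon=R_\varepsilon f_\varepsilon$. It suffices to prove that $v_\varepsilon\to Rf$ in $L^2(\mathbb R^N)$ along a subsequence. Indeed, if norm convergence failed, there would be weakly convergent unit vectors $f_\varepsilon$ with $\|R_\varepsilon f_\varepsilon-Rf_\varepsilon\|\ge c>0$. But $Rf_\varepsilon\to Rf$, since $R$ is compact.

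Testing the equation with $v_\varepsilon$ gives $Q_{\Omega_\varepsilon}(v_\varepsilon,v_\varepsilon)\le C$. Since $\Omega\subset\Omega_\varepsilon$, we may assume that $v_\varepsilon\rightharpoonup v$ in $H^m(\Omega)$. Then $v_\varepsilon\to v$ in $L^2(\Omega)$, and the traces of the derivatives of order less than $m$ converge in $L^2(\partial\Omega)$.

For almost every $x$, the function $w=v_\varepsilon(x,\cdot)$ lies in $H^m(-1,g_\varepsilon(x))$ and satisfies $w^{(j)}(g_\varepsilon(x))=0$ for $j\le m-2$. The one-dimensional Sobolev inequality gives
$$\max_{j<m}\|w^{(j)}\|_\infty\le CM_\varepsilon(x),\qquad M_\varepsilon(x):=\|w\|_{L^2}+\|w^{(m)}\|_{L^2},\tag{4}$$
and $M_\varepsilon$ is bounded in $L^2(W)$. Hence $\|v_\varepsilon\|_{L^2(\Omega_\varepsilon\setminus\Omega)}\to0$, so $v_\varepsilon\to v$ in $L^2(\mathbb R^N)$. It remains to show that $v=Rf$.

Taylor's formula at $t=g_\varepsilon(x)$ and (4) give
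$$\|\partial_t^jv_\varepsilon(\cdot,0)\|_{L^2(W)}\le C\varepsilon^{\alpha(m-1-j)}\qquad(j\le m-2).\tag{5}$$
In particular $v\in X(\Omega)$. Next,
$$w^{(m-2)}(0)=-\int_0^{g_\varepsilon}w^{(m-1)}(t)\,dt,\qquad |w^{(m-1)}(t)-w^{(m-1)}(0)|\le t^{1/2}M_\varepsilon .$$
Since $\gamma v_\varepsilon\to\gamma v$ in $L^2(W)$, it follows that
$$\varepsilon^{-\alpha}\partial_t^{m-2}v_\varepsilon(\cdot,0)+b(\cdot/\varepsilon)\,\gamma v\to0\quad\text{in }L^2(W).\tag{6}$$
Rapidly oscillating bounded periodic functions converge weak-$*$ to their means. So for every smooth periodic $B$ and every $\psi\in C_c^\infty(W)$,
$$\varepsilon^{-\alpha}\int_WB(x/\varepsilon)\,\psi(x)\,\partial_t^{m-2}v_\varepsilon(x,0)\,dx\longrightarrow-\int_YBb\,dy\int_W\psi\,\gamma v\,dx.\tag{7}$$
Everything so far holds for all $\alpha>0$.

**Proof of (ii).** Choose $\xi\ne0$ with $b_\xi\neq0$. For $\psi\in C_c^\infty(W)$, put
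$$F(t)=\int_We^{-i\xi\cdot x/\varepsilon}\,\psi(x)\,\partial_t^{m-2}v_\varepsilon(x,t)\,dx .$$
Integrate by parts in $x$, twice in $F$ and once in $F'$. As $v_\varepsilon$ is bounded in $H^m(\Omega)$, this gives $\|F\|\le C\varepsilon^2$ and $\|F'\|\le C\varepsilon$ in $L^2(-1,0)$. Since $F(-1)=0$,
$$|F(0)|^2\le2\|F\|\,\|F'\|\le C\varepsilon^3 .$$
If $\alpha<3/2$, then $\varepsilon^{-\alpha}F(0)\to0$, and (7) gives $b_\xi\int_W\psi\,\gamma v=0$. Thus $\gamma v=0$.

If $\varphi\in X(\Omega)$ and $\gamma\varphi=0$, the extension of $\varphi$ by zero lies in $X(\Omega_\varepsilon)$. Therefore $Q_\Omega(v_\varepsilon,\varphi)=\int_\Omega f_\varepsilon\varphi$. Letting $\varepsilon\to0$ gives $v=Rf$. $\square$

## 3. Test functions that are polynomials in $t$

Theorem 1 needs only the case $k=m-1$ of the following lemma.

**Lemma 2.** *Let $1\le k<m$. The functions in $X_k(\Omega)$ which, for $t$ near $0$, have the form*
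$$\sum_{j=k}^{m-1}\psi_j(x)t^j,\qquad\psi_j\in X_k(W),$$
*are dense in $X_k(\Omega)$.*

*Proof.* Let $J=(-\rho,0)$ with $0<\rho\le1$. Let $\Pi$ be the orthogonal projection of $L^2(J)$ onto the span of $t^k,\dots,t^{m-1}$. Suppose that $0\le n\le m$, that $w\in H^n(J)$, and that $w^{(i)}(0)=0$ for $i<\min(k,n)$. Then
$$\|(w-\Pi w)^{(j)}\|_{L^2(J)}\le C\rho^{n-j}\|w^{(n)}\|_{L^2(J)}\qquad(0\le j\le n),\tag{8}$$
with $C$ independent of $\rho$. This is the usual Bramble–Hilbert argument. By scaling, take $\rho=1$. Let $T$ be the Taylor polynomial of $w$ at $0$ of degree $n-1$, with $T=0$ if $n=0$. Then $\Pi T=T$, so $w-\Pi w=(1-\Pi)(w-T)$. Finally, $\Pi$ is bounded on $H^n(J)$, and $\|w-T\|_{H^n}\le C\|w^{(n)}\|_{L^2}$.

Now let $u\in X_k(\Omega)$, and apply $\Pi$ in the variable $t$. Each coefficient of $\Pi u$ has the form $\int_Ju(\cdot,t)q(t)\,dt$ with $q$ a polynomial. This operation is bounded from $H^l(\Omega)$ to $H^l(W)$ for every $l$, and it maps $C_c^\infty(\Omega)$ to $C_c^\infty(W)$. So the coefficients lie in $X_k(W)$.

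Since $\Pi$ commutes with $x$-derivatives, (8) with $w=\partial_x^\beta u(x,\cdot)$ and $n=m-|\beta|$ gives
$$\|D^l(u-\Pi u)\|_{L^2(W\times J)}\le C\rho^{m-l}\|D^mu\|_{L^2(W\times J)}\qquad(l\le m).$$
The function $u_\rho=u-\chi(t/\rho)(u-\Pi u)$ lies in $X_k(\Omega)$ and equals $\Pi u$ for $t>-\rho/2$. By Leibniz's rule,
$$\|u_\rho-u\|_{H^m(\Omega)}\le C\|D^mu\|_{L^2(W\times J)}\to0\qquad\text{as }\rho\to0.\qquad\square$$

## 4. The cell problem

Choose $\theta\in C^\infty(\mathbb R)$ with $\theta(r)=(1-r/2)e^r$ for $r\le0$ and $\theta(r)=0$ for $r\ge1$. On all of $\mathbb R^N$, define
$$h(y,s)=\sum_\xi b_\xi e^{i\xi\cdot y}\,\theta(|\xi|s),\qquad p(s)=\frac{s^{m-1}}{(m-1)!},\qquad V(y,s)=p'(s)\,h(y,s).$$
The function $h$ is real, smooth and periodic in $y$, and $h(y,0)=b(y)$. The $b_\xi$ decay rapidly, and $|\xi|\ge2\pi$ for $\xi\ne0$. Hence $h-b_0$ and all its derivatives are $O(e^{-2|s|})$. All derivatives of $V$ of order at least $m-1$ are therefore $O(e^{-|s|})$.

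**$V$ solves (2).** For $s<0$, each Fourier mode of $V$ has the form $e^{i\xi\cdot y+|\xi|s}P(s)$ with $P$ a polynomial of degree less than $m$. The Laplacian replaces $P$ by $P''+2|\xi|P'$, which lowers the degree. So $\Delta^mV=0$.

Clearly $\partial_s^jV(y,0)=0$ for $j\le m-3$. Since $\theta^{(l)}(0)=1-l/2$, Leibniz's rule gives
$$\partial_s^{m-2+l}V(y,0)=\binom{m-2+l}{l}\Big(1-\frac l2\Big)\sum_\xi|\xi|^lb_\xi e^{i\xi\cdot y}.\tag{9}$$
The cases $l=0$ and $l=2$ are the remaining conditions in (2).

**Uniqueness.** The Fourier coefficients of any solution are annihilated by $(\partial_s^2-|\xi|^2)^m$. Finite energy forces them to have the form $e^{|\xi|s}P(s)$ with $\deg P<m$. For the difference of two solutions, the boundary conditions give $P=cs^{m-1}$ and $c|\xi|=0$.

**Green's formula.** Let $w\in H^m(\{s<0\})$ have bounded support. Write
$$D^mV:D^mw=\sum_{l=0}^m\binom ml D_y^{m-l}\partial_s^lV:D_y^{m-l}\partial_s^lw,$$
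and integrate by parts, first in $y$ and then in $s$. The interior term is $w(-\Delta)^mV=0$. On $s=0$, the coefficient of $\partial_s^jw$ is the smooth periodic function
$$B_j=\sum_{l=j+1}^m\binom ml(-\Delta_y)^{m-l}(-\partial_s)^{l-1-j}\partial_s^lV\Big|_{s=0}.$$
In particular,
$$B_{m-1}=\partial_s^mV\big|_{s=0}=0,\qquad B_{m-2}=-\big(m\Delta_y\partial_s^{m-1}V+\partial_s^{m+1}V\big)\big|_{s=0}.$$
Therefore
$$\int_{s<0}D^mV:D^mw=\sum_{j=0}^{m-2}\int_{\mathbb R^{N-1}}B_j(y)\,\partial_s^jw(y,0)\,dy.\tag{10}$$

By periodicity and exponential decay, the same computation applies on $Y\times(-\infty,0)$ with $w=V$. It gives
$$K:=\int_{Y\times(-\infty,0)}|D^mV|^2=\int_YB_{m-2}\,b,\tag{11}$$
which is (1). By (9) with $l=1$ and $l=3$, the Fourier coefficients of $B_{m-2}$ are
$$\Big[\frac{m(m-1)}2+\frac12\binom{m+1}3\Big]|\xi|^3b_\xi=\frac{m(m-1)(m+7)}{12}\,|\xi|^3b_\xi .$$
Parseval's identity now gives (3).

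## 5. The case $\alpha\ge3/2$

Define
$$p_\varepsilon(x,t)=p\Big(t-\varepsilon^\alpha h\Big(\frac x\varepsilon,\frac{t-g_\varepsilon(x)}\varepsilon\Big)\Big),\qquad Z_\varepsilon(x,t)=\varepsilon^{-1/2}(D^mV)\Big(\frac x\varepsilon,\frac t\varepsilon\Big).$$
The argument of $p$ vanishes on the graph $t=g_\varepsilon(x)$. Hence so do all derivatives of $p_\varepsilon$ of order at most $m-2$. Also,
$$|Z_\varepsilon|\le C\varepsilon^{-1/2}e^{-|t|/\varepsilon}.\tag{12}$$

**Lemma 3.** *If $\alpha\ge3/2$, then $p_\varepsilon\to p(t)$ in $C^{m-1}$ on bounded sets, and*
$$|D^mp_\varepsilon+\varepsilon^{\alpha-3/2}Z_\varepsilon|\le Ce^{-|t|/\varepsilon}.$$

*Proof.* For $0\le\eta\le1$, let
$$G(\eta,y,s)=p\big(s-\eta\,h(y,s-\eta b(y))\big)-p(s-\eta b_0).$$
This is a polynomial in $\eta$, $s$ and $E=h(y,s-\eta b(y))-b_0$, and it is divisible by $E$. So each derivative of $G$ in $(\eta,y,s)$ is $O(e^{-|s|})$, uniformly in $\eta$ and $y$.

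At $\eta=0$ we have $G=0$ and $\partial_\eta G=-V+b_0p'(s)$. With $D=D_{y,s}$, Taylor's formula in $\eta$ gives
$$|D^lG|\le C\eta\quad(l\le m-1),\qquad |D^mG+\eta D^mV|\le C\eta^2e^{-|s|}.$$
Take $\eta=\varepsilon^{\alpha-1}$, so that $\eta^2\le\varepsilon$. By the homogeneity of $p$,
$$p_\varepsilon(x,t)=p(t-\varepsilon^\alpha b_0)+\varepsilon^{m-1}G(\eta,x/\varepsilon,t/\varepsilon).$$
The first term tends to $p(t)$, and its derivatives of order $m$ vanish. Both claims follow. $\square$

**Proof of (i) and (iii).** Let $v_\varepsilon$ and $v$ be as in Section 2. By Lemma 2, it suffices to verify the limit equation for those $\varphi\in X(\Omega)$ that equal $\psi(x)p(t)$ near $t=0$, with $\psi\in X(W)$. Note that $\gamma\varphi=\psi$. Extend $\varphi$ to $t\ge0$ by the same formula, and set
$$\varphi_\varepsilon=\varphi+\psi(x)\chi(t)\big(p_\varepsilon-p(t)\big).$$
The derivatives of $\varphi_\varepsilon$ of order at most $m-2$ vanish on the top of $\Omega_\varepsilon$, because $\varphi_\varepsilon=\psi p_\varepsilon$ for $t\ge0$. They vanish on the sides and the bottom because those of $\varphi$ and $\psi\chi$ do. Thus $\varphi_\varepsilon\in X(\Omega_\varepsilon)$.

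By Lemma 3 and Leibniz's rule,
$$\varphi_\varepsilon=\varphi+o(1),\qquad D^m\varphi_\varepsilon=D^m\varphi-\varepsilon^{\alpha-3/2}\psi\chi Z_\varepsilon+o(1)\qquad\text{in }L^2(\Omega_\varepsilon).$$
The right-hand sides tend to zero in $L^2(\Omega_\varepsilon\setminus\Omega)$, since (12) gives $\|\psi Z_\varepsilon\|^2_{L^2(\Omega_\varepsilon\setminus\Omega)}\le C\varepsilon^{\alpha-1}$. The equation $Q_{\Omega_\varepsilon}(v_\varepsilon,\varphi_\varepsilon)=\int_{\Omega_\varepsilon}f_\varepsilon\varphi_\varepsilon$ therefore becomes
$$Q_\Omega(v,\varphi)-\varepsilon^{\alpha-3/2}I_\varepsilon(\psi)=\int_\Omega f\varphi+o(1),\qquad I_\varepsilon(\psi):=\int_\Omega\psi\chi\,Z_\varepsilon:D^mv_\varepsilon.\tag{13}$$
By (12) and the Cauchy–Schwarz inequality, $|I_\varepsilon(\psi)|\le C\|\psi\|_{L^2(W)}$. This proves (i).

Now let $\alpha=3/2$. By (13), it remains to show that
$$I_\varepsilon(\psi)\to-K\int_W\psi\,\gamma v.\tag{14}$$
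The functionals $I_\varepsilon$ are uniformly bounded on $L^2(W)$, so we may assume that $\psi\in C_c^\infty(W)$.

The difference $D^m(\psi\chi v_\varepsilon)-\psi\chi D^mv_\varepsilon$ is bounded in $H^1(\Omega)$. Its restrictions to horizontal slices are therefore uniformly bounded in $L^2(W)$. By (12), its integral against $Z_\varepsilon$ is $O(\varepsilon^{1/2})$. Applying (10) to $w(y,s)=(\psi\chi v_\varepsilon)(\varepsilon y,\varepsilon s)$, we obtain
$$I_\varepsilon(\psi)=\sum_{j=0}^{m-2}\varepsilon^{j-m+1/2}\int_WB_j(x/\varepsilon)\,\psi(x)\,\partial_t^jv_\varepsilon(x,0)\,dx+O(\varepsilon^{1/2}).$$
By (5), the $j$-th term is $O(\varepsilon^{(m-2-j)/2})$, so only $j=m-2$ contributes to the limit. That term is the left side of (7) with $B=B_{m-2}$. By (11), its limit is $-K\int_W\psi\,\gamma v$. This proves (14) and completes the proof of Theorem 1. $\square$

## 6. The general stability criterion

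The following is Theorem 2 of [FL]; the case $k=1$ is due to [AL]. It was not used above.

Let $g,g_\varepsilon\in C^m(\overline W)$ now be arbitrary functions greater than $-1$, and put
$$U=\{x\in W,\ -1<t<g(x)\},\qquad U_\varepsilon=\{x\in W,\ -1<t<g_\varepsilon(x)\}.$$
Let $(A_{\beta\beta'})_{|\beta|=|\beta'|=m}$ be a real symmetric matrix function on $\mathbb R^N$ that is bounded, measurable and uniformly positive definite. Consider the form
$$\int\Big(\sum_{\beta,\beta'} A_{\beta\beta'}\,\partial^\beta u\,\partial^{\beta'}v+uv\Big).$$

**Theorem 4.** *Let $1\le k<m$. Suppose there are numbers $\kappa=\kappa_\varepsilon\to0$ such that*
$$\|g_\varepsilon-g\|_\infty<\kappa,\qquad\|D^l(g_\varepsilon-g)\|_\infty=o(\kappa^{m-k+1/2-l})\quad(0\le l\le m).$$
*Then the resolvent of the form on $X_k(U_\varepsilon)$ converges in norm to its resolvent on $X_k(U)$.*

*Proof.* Put $\tau=t-g(x)$. The fixed $C^m$ coordinates $(x,\tau)$ flatten the top of $U$ and preserve $H^m$ and $H^k_0$.

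As in Section 2, take data $f_\varepsilon\rightharpoonup f$ with solutions $v_\varepsilon$. Both $v_\varepsilon$ and $D^mv_\varepsilon$ are bounded in $L^2(U_\varepsilon)$. So there is $v\in H^m(U)$ such that a subsequence converges to $v$ weakly in $H^m(U\cap\{\tau<-\rho\})$ for every small $\rho>0$. By (4) and the boundary conditions on the top of $U_\varepsilon$, for $\kappa<\rho$ we have
$$\|v_\varepsilon\|^2_{L^2(U_\varepsilon\cap\{\tau>-\rho\})}\le C\rho,\qquad\big\|\partial_t^jv_\varepsilon|_{\tau=-\rho}\big\|_{L^2(W)}\le C\rho\quad(j<k).$$
Let $\varepsilon\to0$ and then $\rho\to0$. We find that $v\in X_k(U)$, and that $v_\varepsilon\to v$ and $1_{U_\varepsilon}D^mv_\varepsilon\rightharpoonup1_UD^mv$ in $L^2(\mathbb R^N)$.

The construction in Lemma 2 affects only a thin strip under the top, so it applies in the coordinates $(x,\tau)$. It therefore suffices to test with $\varphi\in X_k(U)$ equal to $\sum_{j=k}^{m-1}\psi_j(x)\tau^j$ near $\tau=0$, where $\psi_j\in X_k(W)$. Extend $\varphi$ upwards by this formula, and set
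$$d=(g_\varepsilon-g)\,\chi\Big(\frac\tau{2\kappa}\Big),\qquad\varphi_\varepsilon=\varphi+\sum_{j=k}^{m-1}\psi_j\big((\tau-d)^j-\tau^j\big).$$
For small $\varepsilon$, $\varphi_\varepsilon=\sum_j\psi_j(t-g_\varepsilon)^j$ near the top of $U_\varepsilon$. Hence $\varphi_\varepsilon\in X_k(U_\varepsilon)$.

In $U_\varepsilon$, the correction is supported in the layer $|\tau|\le2\kappa$. There, for $l\le m$,
$$|D^ld|=o(\kappa^{m-k+1/2-l}),\qquad|D^l\tau|+|D^l(\tau-d)|\le C\kappa^{1-l}.$$
So the derivatives of order $l\le m$ of
$$(\tau-d)^j-\tau^j=-d\sum_{i=0}^{j-1}\tau^i(\tau-d)^{j-1-i}$$
are $o(\kappa^{(m-l)+(j-k)-1/2})$, and hence $o(\kappa^{-1/2})$. The layer has thickness $O(\kappa)$, so $\|\varphi_\varepsilon-\varphi\|_{H^m(U_\varepsilon)}\to0$. Testing with $\varphi_\varepsilon$ and passing to the limit gives the equation for $v$. $\square$

**Localization.** In [FL], $U$ and $U_\varepsilon$ may also be the parts, inside a cylinder over $W$, of larger $C^m$ domains that coincide outside the cylinder. The graphs then continue as $C^m$ graphs over a slightly larger base $W'$, with $g_\varepsilon=g$ outside $W$. Take a cutoff $\zeta$ equal to $1$ near the graph of $g$ over $\overline W$ and supported in a thin neighbourhood of the graph over $W'$. Split each test function as $\zeta\varphi+(1-\zeta)\varphi$. The first part is treated as above, with base $W'$. The second is admissible as it stands for small $\varepsilon$. The rest of the proof is unchanged.

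**Sharpness for every $k$.** Let $g=0$ and $g_\varepsilon=\varepsilon^\alpha b(\cdot/\varepsilon)$. Theorem 4 with $\kappa=\varepsilon$ gives stability for $\alpha>m-k+\frac12$, which is Theorem 4 of [FL].

Suppose instead that $\alpha<m-k+\frac12$. The derivation of (6) and (7) holds with $\partial_t^{k-1}v_\varepsilon$ and $\partial_t^kv(\cdot,0)$ in place of $\partial_t^{m-2}v_\varepsilon$ and $\gamma v$. The corresponding function $F$ satisfies $\|F\|\le C\varepsilon^{m-k+1}$ and $\|F'\|\le C\varepsilon^{m-k}$, so $|F(0)|\le C\varepsilon^{m-k+1/2}$. Every limit $v$ therefore lies in the proper closed subspace of $X_k(\Omega)$ defined by $\partial_t^kv(\cdot,0)=0$. The range of the unperturbed resolvent is dense in $X_k(\Omega)$, so stability fails. This was known for $k=m-1$ [FL] and for $(m,k)=(3,1)$ [F].
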